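\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rem}[thm]{Remark}

\title{The exact discrepancy exponent of random lattices in $C^s$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For almost every lattice in $\IR^n$, and for almost every symplectic lattice, the error in counting the points in the dilates $RB$ of a star body is $O(R^{n/2+\epsilon})$. For the ball the exponent $(n-1)/2$ is conjectured. We show that $n/2$ is attained almost everywhere by a single body of class $C^{n-1}$, and that $(n-1)/2$ fails in every class $C^s$ with $s<n+1$. For $n-1\le s\le n+1-16/(n-1)$ we prove that the best exponent valid for all $C^s$ star bodies and almost all lattices is exactly $n(n-1)/(n-1+s)$.
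\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$, let $X=\SL(n,\IR)/\SL(n,\IZ)$ be the space of unimodular lattices in $\IR^n$, and let $\mu$ be its Haar probability measure. When $n$ is even, $X$ contains the space $\Sp(n,\IR)/\Sp(n,\IZ)$ of symplectic lattices, which has a Haar probability measure of its own. For a bounded Borel set $B$ put
$$\Delta(B,\Lambda)=\#(\Lambda\cap B)-\vol(B).$$
We write $e(t)=e^{2\pi it}$, $\widehat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$, $\chi_B$ for the characteristic function of $B$, and $\Lambda^*$ for the dual lattice. Throughout, $k=n-1$.

By Siegel's theorem \cite{Sieg}, the mean number of non-zero lattice points in $B$ is $\vol(B)$. Schmidt \cite{S60} used the second moment to prove that along any nested family of Borel sets, almost every lattice has $\Delta=O(\vol^{1/2+\epsilon})$. Athreya and Konstantoulas \cite{AK} took up the symplectic case and obtained a power saving for general symplectic lattices. Kelmer and Yu \cite{KY} proved Schmidt's bound for almost every symplectic lattice when $n\ge4$.

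These theorems make no use of the boundary of the sets. The classical counting problem concerns the dilates of one body with a regular boundary, and there one hopes for more.

\begin{defin}
For real $s\ge1$, a \emph{$C^s$ star body} is a set $B=\{g\le1\}$, where $g$ is positively homogeneous of degree $1$, and is positive and of class $C^s$ away from the origin. For non-integral $s$ we mean the H\"older class. The \emph{discrepancy exponent} is
$$\beta(B,\Lambda)=\inf\{\beta:\ \Delta(RB,\Lambda)=O(R^\beta)\text{ as }R\to\infty\}.$$
We also put
$$\theta(s)=\min\left\{\frac n2,\ \frac{n(n-1)}{n-1+s}\right\}.$$
\end{defin}

Thus \cite{S60} and \cite{KY} give $\beta\le n/2$ almost everywhere; for $n=2$ this bound is trivial. For the ball, G\"otze conjectured that $\beta=(n-1)/2$ almost everywhere, which corresponds to the square root of the surface area. Mean square estimates of this strength were proved by Holmin \cite{Hol} and Kelmer \cite{Kel}; see the latter for the conjecture. It is also known that randomizing the lattice compensates for a lack of curvature. For instance, Colin de Verdi\`ere \cite{CdV} obtained $\beta\le2/3$ for almost every rotation of a smooth planar domain, and Guo \cite{Guo} improved this for convex domains. A recent survey is \cite{Schl}.

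One might therefore expect the exponent $(n-1)/2$ for almost every lattice as soon as the boundary has a few derivatives. We show that no fewer than $n+1$ derivatives can suffice, and that with $n-1$ derivatives Schmidt's exponent cannot be lowered at all.

\begin{thm}\label{thm:lower}
Let $s\ge1$ and let $\nu$ be any Borel probability measure on $X$. There is a $C^s$ star body $B$, with boundary of class $C^\infty$ except at one point, such that $\beta(B,\Lambda)\ge\theta(s)$ for $\nu$-almost every $\Lambda$.
\end{thm}

Taking for $\nu$ a mixture, we get one body that serves at once for almost every lattice, almost every symplectic lattice, and almost every rotation of $\IZ^n$. In particular there is a planar $C^2$ domain with exponent at least $2/3$ for almost every rotation.

A matching upper bound has to go below $n/2$, and for this we need higher moments. Write $\Theta f(\Lambda)=\sum_{v\in\Lambda}f(v)$ for the Siegel transform, and $\|f\|_\infty$ for the supremum of $|f|$. The following estimate plays the role that Rosenthal's inequality \cite{Ros} plays for independent summands.

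\begin{thm}\label{thm:moment}
Let $p$ be a positive even integer with $p<n/2$. Every bounded, compactly supported Borel function $f:\IR^n\to\IC$ satisfies
$$\|\Theta f\|_{L^p(\mu)}\ll_n\|f\|_2+\|f\|_\infty+\|\widehat f\|_\infty .$$
\end{thm}

It leads to a bound that requires neither curvature nor convexity.

\begin{thm}\label{thm:upper}
For every $C^s$ star body $B$ and $\mu$-almost every $\Lambda$,
$$\beta(B,\Lambda)\le\max\left\{\theta(s),\ \frac{n-1}2+\frac4n\right\}.$$
\end{thm}

So for $n\ge9$ Schmidt's exponent is optimal in the class $C^s$ if and only if $s\le n-1$. Together with a simpler argument in the plane, these results give the main theorem.

\begin{thm}\label{thm:main}
Let $s\ge1$ and suppose that one of the following holds:
$$\text{\rm(i) } s\le n-1;\qquad \text{\rm(ii) } n=2\text{ and }s\le2;\qquad \text{\rm(iii) } s\le n+1-\frac{16}{n-1}.$$
Then every $C^s$ star body has $\beta(B,\Lambda)\le\theta(s)$ for almost every lattice, and some $C^s$ star body has $\beta(B,\Lambda)=\theta(s)$ for almost every lattice. In cases {\rm(i)} and {\rm(ii)}, with $n$ even, the same holds for almost every symplectic lattice.
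\end{thm}

Note that $\theta(n+1)=(n-1)/2$, so extending the theorem to $s=n+1$ would prove the upper bound in G\"otze's conjecture. We do not reach this endpoint. Our examples are not convex, and we do not prove Theorem \ref{thm:upper} for symplectic lattices.

We begin with the moment estimates, starting from Rogers's expansion \cite{Rog}. We then construct the examples. Their boundaries carry staircases of the kind Whitney \cite{Whi} used for critical values, arranged so that for any lattice a suitable dilation places all the steps between lattice layers. The remaining sections prove the upper bounds. Using Yomdin's method of polynomial approximation \cite{YC}, we estimate how large a single Fourier coefficient can become as the radius varies; this is a bound for the maximal function introduced by Randol \cite{Ran}. The moment estimates then show that the large coefficients at any one radius lie in a subspace of small dimension, and that the others cancel.

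\section{Analysis of the higher moments}\label{sec:moments}

We use the mean value formula \cite{Sieg,Rog,S57}: for $1\le j<n$ and integrable Borel $F$ on $(\IR^n)^j$,
\begin{equation}\label{eq:siegel}
\int_X\ \sum_{\substack{u_1,\dots,u_j\in\Lambda\\ \text{independent}}}F(u_1,\dots,u_j)\,d\mu(\Lambda)=\int F .
\end{equation}
For a subspace $U\subset\IQ^p$ of dimension $j$, let $C$ be a $p\times j$ matrix whose columns are a basis of $U\cap\IZ^p$. Let $\hgt(U)$ be the largest modulus of a $j\times j$ minor of $C$, with $\hgt(0)=1$. By \cite{S68} there are $O(Y^p)$ subspaces of height at most $Y$. Hence
\begin{equation}\label{eq:heights}
\sum_U\hgt(U)^{-a}<\infty\qquad(a>p).
\end{equation}

Each tuple in $\Lambda^p$ can be written as $Cu$ for exactly one $U$ and one independent tuple $u\in\Lambda^j$, where $j$ is the rank of the tuple. For $p<n$, \eqref{eq:siegel} therefore gives Rogers's expansion
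\begin{equation}\label{eq:rogers}
\int_X\prod_{i=1}^p\Theta f_i\,d\mu=\sum_UT_U,\qquad T_U=\int_{(\IR^n)^j}\prod_{i=1}^pf_i((Cu)_i)\,du .
\end{equation}
For a set $I$ of indices write $f_I(x_I)=\prod_{i\in I}f_i(x_i)$. Let $P$ index the rows of a largest minor of $C$, and let $Q$ be its complement. Taking $x=C_Pu$ as the variable,
\begin{equation}\label{eq:TU}
T_U=\hgt(U)^{-n}\int f_P(x)f_Q(Ax)\,dx,\qquad A=C_QC_P^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Normalize $f$ so that the three norms on the right are at most $1$. Take half of the $f_i$ equal to $f$ and half equal to $\bar f$. By \eqref{eq:heights} it suffices to show that $|T_U|\le\hgt(U)^{-n/2}$.

If $A$ is zero or empty, the integral in \eqref{eq:TU} is a product of values $\widehat{f_i}(0)$ and $f_i(0)$, and we are done. Otherwise choose a non-singular square submatrix $A_{JI}$ of maximal size, with $J\subset Q$ and $I\subset P$. Up to sign, $\det A_{JI}$ is the minor of $C$ on the rows $J\cup(P\setminus I)$ divided by $\det C_P$. So $|\det A_{JI}|\ge\hgt(U)^{-1}$.

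By maximality, every row of $A$ is a linear combination of the rows in $J$. Thus $f_Q(Ax)=g(A_Jx)$ for a function $g$ with $|g|\le|f_J|$, and so $\|g\|_2\le1$. The integral in \eqref{eq:TU} equals $\int gh$, where $h$ is the density of the image of $f_P\,dx$ under $A_J$. Since
$$|\widehat h(\eta)|=|\widehat{f_P}(A_J^{\intercal}\eta)|\le|\widehat{f_I}(A_{JI}^{\intercal}\eta)|,$$
Plancherel's theorem gives $\|h\|_2\le|\det A_{JI}|^{-n/2}\le\hgt(U)^{n/2}$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

The terms of small rank give a second estimate.

\begin{lemma}\label{lem:Z}
Let $n\ge3$ and $t=\lfloor(n-1)/2\rfloor$. For a bounded Borel set $S\not\ni0$, let $Z(S,\Lambda)$ be the largest number of points of $\Lambda\cap S$ lying in one subspace of dimension $t$. Then
$$\int_XZ(S,\Lambda)\,d\mu\ll\vol(S)^{1/q}\qquad(1\le q\le2).$$
\end{lemma}

\begin{proof}
If $\vol(S)\le1$, use \eqref{eq:siegel} with $j=1$. Otherwise note that $Z^{2t}$ is at most the number of $2t$-tuples in $\Lambda\cap S$ of rank at most $t$. By \eqref{eq:TU}, the mean of this number is at most $\vol(S)^t\sum_{U\subset\IQ^{2t}}\hgt(U)^{-n}$. The series converges because $2t<n$. Hence $\int Z\,d\mu\ll\vol(S)^{1/2}$.
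\end{proof}

\section{Staircases and lattice layers}\label{sec:stairs}

Here we prove Theorem \ref{thm:lower}. Since $\theta(s)=\theta(k)$ for $s\le k$, we may assume $s\ge k$. We place a sequence of staircases on a flat face of a fixed body. On the steps of each staircase we put small caps, which can be switched on or off.

For a large integer $N$ put
$$b=2^N,\qquad a=4b,\qquad H=N^2a^{s/k},\qquad w_l=N^{-2}a^{-l}\quad(0\le l\le N),$$
and let $h_0=1$ and $h_j=a^{-2s}H^{-j}$ for $1\le j\le kN$. Write $r=r(N)=w_N$ and $h=h(N)=h_{kN}$. As $N\to\infty$,
\begin{equation}\label{eq:sizes}
\log(1/r)\sim N^2\log2,\qquad h=r^{s+o(1)},\qquad b^{kN}=r^{-k+o(1)},\qquad h/r\to0 .
\end{equation}
With $e_1,\dots,e_k$ the standard basis of $\IR^k$, define vectors in $\IR^k\times\IR$ by
$$v_0=(e_1/N,1),\qquad v_j=(w_le_i,h_j)\quad\text{for } j=k(l-1)+i,\ 1\le i\le k,\ 1\le l\le N.$$
For a word $d\in D_l=\{0,\dots,b-1\}^{kl}$ let $p(d)=v_0+\sum_{j=1}^{kl}d_jv_j$, and let $c(d)\in\IR^k$ be its horizontal part. Fix a smooth function $0\le\psi\le1$, supported in $(-\frac12,\frac12)^k$ and equal to $1$ on $[-\frac14,\frac14]^k$. The staircase and its caps are
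\begin{align*}
\phi_N(x)&=\sum_{l=1}^N\sum_{d\in D_l}\Big(\sum_{k(l-1)<j\le kl}d_jh_j\Big)\,\psi\Big(\frac{x-c(d)}{w_l}\Big),\\
\eta_N(x)&=\frac h{100}\sum_{d\in D_N}\psi\Big(\frac{2(x-c(d))}r\Big).
\end{align*}

Because $bw_l=w_{l-1}/4$, each bump of level $l\ge2$ is supported where its parent equals $1$. Bumps of the same level have disjoint supports. So for $d\in D_N$, on the cube $|x-c(d)|_\infty\le r/4$ the function $1+\phi_N$ is constant and equal to the height of $p(d)$.

Since $b\le H$ and $a^s\le H^k$, the $C^s$ norm of level $l$ is
$$\ll b\,h_{k(l-1)+1}w_l^{-s}\le N^{2s}a^{-s}.$$
The same bound holds for $\eta_N$. Both functions are supported in $|x-e_1/N|_\infty<N^{-2}/4$, and these cubes are disjoint. Thus for each sequence $\varepsilon=(\varepsilon_N)_{N\ge N_0}$ of zeros and ones,
$$\phi^\varepsilon=\sum_{N\ge N_0}(\phi_N+\varepsilon_N\eta_N)$$
is smooth away from $0$, and its $C^s$ norm is small if $N_0$ is large.

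Take a smooth convex body containing the origin in its interior, whose boundary contains $[-1,1]^k\times\{1\}$. Let $B_\varepsilon$ be its union with $\{(x,y):x\in[-1,1]^k,\ 1\le y\le1+\phi^\varepsilon(x)\}$. For large $N_0$ the boundary of $B_\varepsilon$ is $C^1$-close to the original one, so $B_\varepsilon$ is a $C^s$ star body.

Changing $\varepsilon_N$ from $0$ to $1$ adds to $B_\varepsilon$ a set $K_N$ that does not depend on the other coordinates of $\varepsilon$. Each point of $K_N$ differs from some $p(d)$, $d\in D_N$, by at most $r/4$ in each horizontal coordinate and at most $h/100$ vertically. By \eqref{eq:sizes},
$$\vol(K_N)\asymp b^{kN}r^kh=r^{s+o(1)}.$$

\begin{prop}\label{prop:miss}
For every $\Lambda\in X$ there are infinitely many $N$, and radii $R_N\to\infty$, such that
$$\Lambda\cap R_NK_N=\emptyset,\qquad \vol(R_NK_N)=R_N^{\theta(s)+o(1)} .$$
\end{prop}

\begin{proof}
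By Minkowski's theorem, $\Lambda^*$ has a non-zero point in each of the boxes $[-Y^{-1/k},Y^{-1/k}]^k\times[-Y,Y]$. Let $Y\to\infty$, and take multiples if such a point lies on the vertical axis. We obtain vectors $m=M(\omega,1)\in\Lambda^*$ with $M\to\infty$ and $|\omega|_1\le kM^{-n/k}$.

Given such an $m$, let $N$ be the largest index with $h(N)/r(N)\ge100kM^{-n/k}$. Then $N\to\infty$ with $M$. Applying \eqref{eq:sizes} at $N$ and at $N+1$, we find
\begin{equation}\label{eq:M}
|\omega|_1r\le h/100,\qquad M=r^{-k(s-1)/n+o(1)} .
\end{equation}
Put $\alpha_j=(\omega,1)\cdot v_j$. If $j$ belongs to level $l$, then $h_j\ge hH^{k(N-l)}\ge hw_l/r$. So \eqref{eq:M} gives $h_j/2\le\alpha_j\le2h_j$, and this holds for $j=0$ as well.

Start with $\lambda=1/h$. For $j=kN,\dots,1$ in turn, increase $\lambda$ by less than $1/\alpha_j$ to make $\lambda\alpha_j$ an integer. Finally increase it by less than $1/\alpha_0$ to make $\lambda\alpha_0\in\IZ+\frac12$. The increases made after step $j$ total at most $4/h_{j-1}$. Hence the final value satisfies
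$$1/h\le\lambda\le5/h,\qquad \dist(\lambda\alpha_j,\IZ)\le8/H\quad(1\le j\le kN).$$
Let $R_N=\lambda/M$. For every $z\in K_N$, the distance from $m\cdot R_Nz=\lambda(\omega,1)\cdot z$ to $\IZ+\frac12$ is at most
$$\frac{8kNb}H+\lambda\Big(\frac h{100}+\frac{|\omega|_1r}4\Big)\le\frac{2k}N+\frac1{10}<\frac12$$
for large $N$. Since $m$ takes integer values on $\Lambda$, the set $R_NK_N$ misses $\Lambda$.

Finally, $R_N=r^{-(k+s)/n+o(1)}$ by \eqref{eq:sizes} and \eqref{eq:M}. So
$$\vol(R_NK_N)=r^{-k+o(1)}=R_N^{nk/(k+s)+o(1)}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Choose the $\varepsilon_N$ by independent fair coin tosses. Fix $\Lambda$, and let $N$ run through the indices of Proposition \ref{prop:miss}. Let $E_N$ be the event
$$|\Delta(R_NB_\varepsilon,\Lambda)|<\tfrac12\vol(R_NK_N).$$
The flip $\tau_N$ of the coordinate $\varepsilon_N$ leaves the number of lattice points in $R_NB_\varepsilon$ unchanged, and changes the volume by $\vol(R_NK_N)$. So $E_N\cap\tau_NE_N=\emptyset$.

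Let $E=\bigcap_{N\ge N_1}E_N$. Then $E$ is disjoint from $\tau_NE$ for infinitely many $N$. On the other hand, approximation by cylinder sets shows that the probability of $E\triangle\tau_NE$ tends to $0$. Hence $E$ is null for every $N_1$. Thus for each $\Lambda$ we have $\beta(B_\varepsilon,\Lambda)\ge\theta(s)$ almost surely. The exponent can be computed along rational radii, so it is jointly measurable, and Fubini's theorem completes the proof.
\end{proof}

\section{Oscillatory integrals with polynomial phase}\label{sec:poly}

We need two estimates that are uniform in the coefficients of a polynomial. Fix a large integer $K$. From now on $\psi:\IR^k\to[0,1]$ denotes a semialgebraic function of class $C^{K+1}$, equal to $1$ on $[-1,1]^k$ and supported in $[-2,2]^k$; a product of splines will do. In this section $\Phi$ is a real polynomial on $\IR^k$, and constants depend only on $k$, $K$, $\psi$ and a bound for $\deg\Phi$.

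We use the following standard facts.
\begin{itemize}
\item A semialgebraic family of sets, with finitely many distinguished subfamilies, is semialgebraically trivial over each piece of a finite partition of the base (Hardt's theorem). Compact semialgebraic sets can be triangulated compatibly with given semialgebraic subsets. Semialgebraic families admit semialgebraic selections. See \cite{BCR}.
\item Compact semialgebraic chains can be pushed forward by semialgebraic homeomorphisms and satisfy Stokes' formula \cite{HLTV}.
\item A semialgebraic subset of a fixed ball, of dimension at most $m$, has $m$-dimensional measure bounded in terms of its complexity, that is, the number and degrees of the defining polynomials \cite{YC}.
\item The volume of the members of a bounded semialgebraic family is a polynomial in globally subanalytic functions of the parameters and their logarithms \cite{CLR}. It is therefore definable in the o-minimal structure $\IR_{\rm an,exp}$ \cite{DM}.
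\end{itemize}
The last fact was applied to oscillatory integrals in \cite{BGZZ}. We use it to compare a supremum with a mean.

\begin{lemma}\label{lem:sup}
Let $u(\rho)=\int\psi(y)e(\rho\Phi(y))\,dy$. For $\lambda>0$ and $A\ge1$,
$$\sup_{\lambda\le\rho\le2\lambda}|u(\rho)|\ll\Big(\frac A\lambda\int_{\lambda/2}^{4\lambda}|u(\rho)|^2\,d\rho\Big)^{1/2}+A^{-K}.$$
\end{lemma}

\begin{proof}
Rescaling $\Phi$, we may take $\lambda=1$. The bounded function $V(t)=\int_{\Phi\le t}\psi$ is definable, jointly in $t$ and the coefficients of $\Phi$. So there is a non-empty set $E\subset\IR$ of bounded cardinality such that on each complementary interval $V$ is $C^{K+2}$ and its derivatives up to that order have constant sign. Put $d(t)=\dist(t,E)$. Monotonicity and the mean value theorem give, by induction, $|V^{(i)}(t)|\ll d(t)^{-i}$ for $i\le K+1$.

Take $\zeta\in C_c^\infty((\frac12,4))$ equal to $1$ on $[1,2]$, and put $g=V*(\widehat\zeta\,)'$. Then $\int g(t)e(\rho t)\,dt=u(\rho)\zeta(\rho)$. For every real $y$, the value $V(t-y)$ differs from the Taylor polynomial of degree $K$ at $t$ by $O((|y|/d(t))^{K+1})$. All moments of the Schwartz function $(\widehat\zeta\,)'$ vanish, so $|g(t)|\ll d(t)^{-K-1}$. Splitting at $d(t)=A$, we get
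$$\sup|u\zeta|\le\|g\|_1\ll A^{1/2}\|g\|_2+A^{-K}.$$
Now apply Plancherel's theorem.
\end{proof}

The second estimate is a form of non-stationary phase with no upper bound on the derivatives of the phase. The price is that the gradient must be large at complex points too. Put $C_0=2\sqrt k+3$.

\begin{lemma}\label{lem:nonstat}
If $|\nabla\Phi(z)|\ge A\ge1$ for all $z\in\IC^k$ with $|z|\le C_0$, then $\int\psi\,e(\Phi)\ll A^{-K}$.
\end{lemma}

\begin{proof}
Let $\tilde\psi(x+iy)$ be $\sum_{|\alpha|\le K}\partial^\alpha\psi(x)(iy)^\alpha/\alpha!$ times a smooth cutoff in $y$ that equals $1$ near $0$. This is a $C^1$ extension of $\psi$, which we may take supported in $|z|<C_0-2$, and $|\bar\partial\tilde\psi(z)|\ll|\im z|^K$. Let $D$ be the closed real ball of radius $C_0-1$, and put
\begin{align*}
Y&=\{z:\ |z|\le C_0,\ \im\Phi(z)\ge A|\im z|\},\\
Y'&=\{z\in Y:\ |z|\ge C_0-2\ \text{ or }\ \im\Phi(z)\ge A\}.
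\end{align*}
Move $D$ for time $1$ along the unit speed gradient flow of $\im\Phi$. This function increases at the rate $|\nabla\Phi|\ge A$. So $D$ stays in $Y$ and ends in $Y'$, while $\partial D$ stays in $Y'$. Therefore $[D]=0$ in $H_k(Y,Y')$.

By Hardt's theorem, the family of triples $(Y,Y',D)$, with parameters $(\Phi,A)$ satisfying the hypothesis, splits into finitely many trivial families. Triangulate one member of each, realize the relation $[D]=0$ simplicially, and transport it to the other members. We obtain semialgebraic chains $\Gamma$ in $Y$ and $\Gamma'$ in $Y'$ with $\partial\Gamma=D-\Gamma'$. They have bounded complexity and bounded coefficients, hence bounded mass. By Stokes' formula,
$$\int_D\psi\,e(\Phi)\,dz=\int_{\Gamma'}\tilde\psi\,e(\Phi)\,dz+\int_\Gamma e(\Phi)\,\bar\partial\tilde\psi\wedge dz\ll e^{-A}+\sup_{y\ge0}y^Ke^{-Ay}\ll A^{-K}.\qedhere$$
\end{proof}

\section{Multiplicity of the Gauss map}\label{sec:gauss}

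Let $s\ge4$ and let $\phi\in C^s(\IR^k)$ have compact support. Write $P_c$ for its Taylor polynomial of degree $\lfloor s\rfloor$ at $c$. Taylor's theorem gives, for $z\in\IC^k$ and $|\alpha|\le2$,
\begin{equation}\label{eq:taylor}
|\partial^\alpha(P_c-P_{c'})(z)|\ll\ell^{s-|\alpha|}\qquad\text{if }|c-c'|+|z-c|\ll\ell\le1 .
\end{equation}
Fix a small $\epsilon>0$; constants may depend on $\phi$, $s$ and $\epsilon$. For large $\lambda$ put
$$r=\lambda^{-1/s},\qquad\delta=\frac1{\lambda r}=r^{s-1},\qquad A=\lambda^\epsilon .$$
Let $c$ run over the points of $r\IZ^k$ in a fixed bounded set, and define
$$G_c=\{\nabla P_c(z):z\in\IC^k,\ |z-c|\le C_0r\},\qquad\Omega_c=\{\omega\in\IR^k:\dist(\omega,G_c)\le A\delta\}.$$
By Lemma \ref{lem:nonstat}, $\Omega_c$ contains the directions to which the part of the graph near $c$ can contribute. We need to know how much these sets overlap. The next proposition is a discretized, complexified relative of the integrability theorems for the number of preimages of a smooth map; compare \cite{YC}.

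\begin{prop}\label{prop:mult}
The function $\mathfrak m=\sum_c\chi_{\Omega_c}$ satisfies $\int\mathfrak m^{s-1}\ll A^C$, where $C$ depends only on $k$ and $s$.
\end{prop}

Both halves of the proof rest on the following observation.

\begin{lemma}\label{lem:vol}
Let $\Omega\subset\IR^m$, and let $\iota$ be an injective semialgebraic map of bounded complexity from $\Omega$ to a fixed ball in $\IC^{m'}$. Suppose that at almost every point of $\Omega$ there is a complex $m\times m'$ matrix $L$ with $L\cdot D\iota=I$, the product of whose $m$ singular values is at most $v$. Then $\vol(\Omega)\ll v$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, some $m\times m$ minor of $D\iota$ has modulus $\gg1/v$. So the real $m$-dimensional Jacobian of $\iota$ is $\gg1/v$. Its integral over $\Omega$ is the $m$-dimensional measure of $\iota(\Omega)$, which is bounded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mult}]
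Call $z$ a \emph{witness} for $(c,\omega)$ if $|z-c|\le C_0r$ and $|\nabla P_c(z)-\omega|\le A\delta$. Let $\kappa_1\ge\dots\ge\kappa_k$ be the singular values of $D^2P_c(z)$. Let $\ell_i$ be the least of the numbers $r,2r,4r,\dots$ with $\ell_i^{s-2}\ge\kappa_i$, and call $(\ell_1,\dots,\ell_k)$ the \emph{type} of the witness.

Since $\ell_i\ll1$, there are $O(\log^k\lambda)$ types. We may therefore fix one, and redefine $\Omega_c$ and $\mathfrak m$ using only witnesses of that type. Put $\Pi=\ell_1\cdots\ell_k$. It suffices to prove
\begin{equation}\label{eq:two}
\int\mathfrak m\ll A^k\,\Pi^{s-2},\qquad\sup\mathfrak m\ll A^{O(1)}\,\Pi^{-1},
\end{equation}
because $\int\mathfrak m^{s-1}\le(\sup\mathfrak m)^{s-2}\int\mathfrak m$.

\emph{The integral.} Select a witness semialgebraically for each $\omega\in\Omega_c$, and write
$$\omega=\nabla P_c(c+ry)+A\delta w,\qquad|y|\le C_0,\quad|w|\le1 .$$
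Apply Lemma \ref{lem:vol} to $\iota(\omega)=(y,w)$, with $L=(rD^2P_c,\ A\delta I)$. The $i$-th singular value of $L$ is at most $r\kappa_i+A\delta\ll Ar\ell_i^{s-2}$. So $\vol(\Omega_c)\ll A^kr^k\Pi^{s-2}$. Summing over the $O(r^{-k})$ points $c$ gives the first bound in \eqref{eq:two}.

\emph{The supremum.} Fix $\omega$, and call $c$ \emph{active} if $\omega\in\Omega_c$. For $Ar\le\ell\le1$ let $i=i(\ell)$ be the number of indices $j$ with $\ell_j\ge A\ell$. We claim that the active points in a cube of side $\ell$ can be covered by $O(A^{k-i})$ cubes of side $\ell/A$.

We may assume $i\ge1$. Let $x$ be the center of the cube. For $y\in\IC^k=\IR^{2k}$ put
$$\Psi(y)=\big(A\im y,\ \ell^{1-s}(\nabla P_x(x+\ell y)-\omega)\big),\qquad S(y)=\ell^{2-s}D^2P_x(x+\ell y).$$
Let $z=x+\ell y$ be a witness for an active point of the cube. Then $|\im z|\ll r\le\ell/A$ and $A\delta\le\ell^{s-1}$. Also $\ell_i>r$, so $\kappa_i\ge(A\ell/2)^{s-2}$. By \eqref{eq:taylor}, for large $\lambda$ and a suitable constant $C_1$, the point $y$ lies in the semialgebraic set
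$$\Sigma=\{y:\ |y|\le C_1,\ |\Psi(y)|\le C_1,\ S(y)\text{ has at least $i$ singular values}\ge A\}.$$

At a point of $\Sigma$, the real linear map $D\Psi:v\mapsto(A\im v,Sv)$ has at most $k-i$ singular values below $c_1A$, if $c_1>0$ is a small constant. Indeed, a unit vector with $|D\Psi\,v|\le c_1A$ has $|\im v|\le c_1$, and lies within $c_1$ of a fixed complex subspace of dimension $k-i$. A real orthonormal family of such vectors has Hermitian Gram matrix $I+O(c_1)$. It therefore stays independent over $\IC$ after projection to that subspace, and has at most $k-i$ members. Consequently
$$I=E+F\cdot D\Psi,$$
where $E$ is an orthogonal projection of rank $k-i$ and $\|F\|\ll1/A$.

Write each point of the $1/A$-neighborhood of $\Sigma$ semialgebraically as $y+w/A$, with $y\in\Sigma$ and $|w|\le1$. Apply Lemma \ref{lem:vol}, in real coordinates, to $\iota=(y,\Psi(y),w)$ with $L=(E,\ F,\ A^{-1}I)$. The neighborhood has volume $\ll A^{-k-i}$. So $\Sigma$ is covered by $O(A^{k-i})$ balls of radius $1/A$. Since an active point is within $O(\ell/A)$ of its witness, the claim follows.

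Apply the claim at all the scales $\ell=A^jr\le1$, $j\ge1$, starting from the largest. There are $O(1/\epsilon)$ of them, and we get
$$\mathfrak m(\omega)\ll A^k\prod_\ell A^{k-i(\ell)} .$$
For each $j$, the number of these scales with $\ell_j<A\ell$ is at most $\log_A(1/\ell_j)+O(1)$. This proves the second bound in \eqref{eq:two}.
\end{proof}

\section{The maximal Fourier transform}\label{sec:max}

For a star body $B$ and a unit vector $\vartheta$ put
$$\mathcal M_\lambda(\vartheta)=\sup_{\lambda\le\rho\le2\lambda}\rho^{(n+1)/2}|\widehat{\chi_B}(\rho\vartheta)| .$$

\begin{prop}\label{prop:max}
Let $n\ge9$, $s\ge k$ and $q=2-2/s$. For every $C^s$ star body, every $\epsilon>0$ and all $\lambda\ge1$,
$$\|\mathcal M_\lambda\|_{L^q(S^{n-1})}\ll\lambda^\epsilon,\qquad\|\mathcal M_\lambda\|_{L^2(S^{n-1})}\ll\lambda^{k/(2s)+\epsilon}.$$
\end{prop}

\begin{proof}
Put $\sigma=\lfloor s\rfloor-1$, so that $\sigma>k/2+1$. By the divergence theorem and a partition of unity, $|\xi||\widehat{\chi_B}(\xi)|$ is bounded by a finite sum of terms which, after a rotation, have the form
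$$\Big|\int_{\IR^k}a(x)e(-\xi'\cdot x-\xi_n\phi(x))\,dx\Big|.$$
Here $a\in C^\sigma_c$, $\phi\in C^s_c$, and $|\nabla\phi|\le1$ on the support of $a$. If $|\xi'|\ge2|\xi_n|$, then $\sigma$ integrations by parts give $O(|\xi|^{-\sigma})$, which is more than enough. Using complex conjugation, it remains to consider
$$I(\omega,\rho)=\int a(x)e\big(\rho(\phi(x)-\omega\cdot x)\big)\,dx,\qquad I^*(\omega)=\sup_{\lambda\le\rho\le2\lambda}|I(\omega,\rho)|,$$
and to prove the two bounds for $\lambda^{k/2}I^*$ on $|\omega|\le2$, with $\lambda$ large. We use the notation of Section \ref{sec:gauss}, and take $K\ge k/\epsilon$ in Section \ref{sec:poly}, so that $A^{-K}\le\lambda^{-k}$.

\emph{The polynomial pieces.} Define
\begin{align*}
u_c(\omega,\rho)&=\int\psi\Big(\frac{x-c}r\Big)e\big(\rho(P_c(x)-\omega\cdot x)\big)\,dx,\\
u_c^*(\omega)&=\sup_{\lambda\le\rho\le2\lambda}|u_c(\omega,\rho)|,\qquad U_c(\omega)=\sup_{|\omega'-\omega|\le\delta}u_c^*(\omega').
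\end{align*}
After the substitution $x=c+ry$, Lemma \ref{lem:nonstat} gives $U_c(\omega)\ll r^k(\dist(\omega,G_c)/\delta)^{-K}$ outside $\Omega_c$. The sets $G_c$ are uniformly bounded, so
\begin{equation}\label{eq:tail}
\|U_c\|_{L^2(\IR^k\setminus\Omega_c)}\ll r^k\lambda^{-k}.
\end{equation}
By Plancherel's theorem, $\int|u_c(\omega,\rho)|^2\,d\omega\ll r^k\lambda^{-k}$ for $\rho\asymp\lambda$. Lemma \ref{lem:sup} on $\Omega_c$, together with \eqref{eq:tail}, now gives $\|u_c^*\|_2^2\ll Ar^k\lambda^{-k}$.

As a function of $\omega$, $u_c$ has its spectrum in a cube of side $O(1/\delta)$. Convolving with a reproducing kernel, we see that $U_c$ is bounded by a constant times the convolution of $u_c^*$ with $\delta^{-k}(1+|\cdot|/\delta)^{-k-1}$. Hence
\begin{equation}\label{eq:Uc}
\|U_c\|_2^2\ll Ar^k\lambda^{-k}.
\end{equation}

\emph{The Taylor remainders.} Take $\psi_0\in C_c^\infty((-1,1)^k)$ whose integer translates sum to $1$, and put
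$$b_c(y,\rho)=\psi_0(y)\,a(c+ry)\,e\big(\rho(\phi-P_c)(c+ry)\big).$$
Since $\lambda r^s=1$, both $b_c$ and $\lambda\partial_\rho b_c$ are bounded in $C^\sigma$ as functions of $y$. A Fourier expansion on $[-2,2]^k$ gives
$$b_c(y,\rho)=\psi(y)\sum_{j\in\IZ^k}b_{c,j}(\rho)e(j\cdot y/4).$$
Let $\gamma_{c,j}=\sup_{\lambda\le\rho\le2\lambda}|b_{c,j}(\rho)|$ and $\gamma_j=(r^k\sum_c\gamma_{c,j}^2)^{1/2}$. By Sobolev's inequality in $\rho$ and Parseval's identity, $\sum_j(1+|j|)^{2\sigma}\gamma_{c,j}^2\ll1$. Since $\sigma>k/2+1$, it follows that
\begin{equation}\label{eq:gamma}
\sum_j(1+|j|)\gamma_j\ll1 .
\end{equation}
The expansion gives
$$|I(\omega,\rho)|\le\sum_j\sum_c\gamma_{c,j}\Big|u_c\Big(\omega-\frac j{4r\rho},\rho\Big)\Big| .$$
As $\rho$ varies in $[\lambda,2\lambda]$, the shift $j/(4r\rho)$ describes a segment of length at most $|j|\delta$. So there are points $\omega_{j,l}$, $0\le l\le|j|$, with
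\begin{equation}\label{eq:shifts}
I^*(\omega)\le\sum_j\sum_lW_j(\omega-\omega_{j,l}),\qquad W_j=\sum_c\gamma_{c,j}U_c .
\end{equation}

\emph{The sum over the pieces.} By \eqref{eq:tail}, \eqref{eq:Uc} and the Cauchy--Schwarz inequality,
$$W_j\le\mathfrak m^{1/2}Q_j+E_j,\qquad\|Q_j\|_2\ll A^{1/2}\lambda^{-k/2}\gamma_j,\qquad\|E_j\|_2\ll\lambda^{-k}\gamma_j,$$
where $Q_j=(\sum_c\gamma_{c,j}^2U_c^2)^{1/2}$. Since $\frac1q=\frac12+\frac1{2(s-1)}$, H\"older's inequality and Proposition \ref{prop:mult} give $\|\mathfrak m^{1/2}Q_j\|_q\ll A^{O(1)}\lambda^{-k/2}\gamma_j$. The trivial bound $\mathfrak m\ll r^{-k}$ gives $\|\mathfrak m^{1/2}Q_j\|_2\ll A^{1/2}\lambda^{k/(2s)-k/2}\gamma_j$. On a ball of radius $2$, the $L^q$ norm of $E_j$ is controlled by its $L^2$ norm. Now sum using \eqref{eq:shifts} and \eqref{eq:gamma}, and rename $\epsilon$.
\end{proof}

\section{From moment estimates to almost sure bounds}\label{sec:final}

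We first treat low regularity, where absolute values suffice.

\begin{prop}\label{prop:low}
If $1\le s\le2$, every $C^s$ star body satisfies $\beta(B,\Lambda)\le nk/(k+s)$ for $\mu$-almost every $\Lambda$.
\end{prop}

\begin{proof}
Write $B=\{g\le1\}$, and let $g_r$ be the convolution of $g$ with an even mollifier of small width $r$. Near $\partial B$ we have $|g_r-g|\le Cr^s$, $|\nabla g_r-\nabla g|\ll r^{s-1}$, and $|\partial^\alpha g_r|\ll r^{s-|\alpha|}$ for $|\alpha|\ge2$. Let $\eta$ be smooth and increase from $0$ on $(-\infty,-1]$ to $1$ on $[1,\infty)$. Put
$$f_r^\pm=\eta\big(r^{-s}(1-g_r)\pm(C+1)\big)$$
near $\partial B$, and $f_r^\pm=\chi_B$ elsewhere. Then $f_r^-\le\chi_B\le f_r^+$, and the three functions agree outside an $O(r^s)$-neighborhood of $\partial B$.

A partition of unity writes $f_r^\pm-f_{2r}^\pm$ as a sum of $O(r^{-k})$ functions, each supported in a box tangent to $\partial B$ with sides comparable to $r,\dots,r,r^s$. By the derivative bounds, each has the form $b(L^{-1}(x-x_0))$, with $L$ linear and $b$ in a bounded subset of $C_c^\infty$. Its Fourier transform is $\ll|\det L|(1+|L^\intercal\xi|)^{-n-1}$. Summing over dyadic scales, we get
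$$\int\sup_{T\le R\le2T}R^n|\widehat{f_r^\pm}(R\xi)|\,d\xi\ll r^{-k}.$$
The map $\Lambda\mapsto\Lambda^*$ preserves $\mu$. So Poisson summation and \eqref{eq:siegel} give
$$\int_X\sup_{T\le R\le2T}|\Delta(RB,\Lambda)|\,d\mu\ll r^{-k}+T^nr^s .$$
Take $r=T^{-n/(k+s)}$, and apply Markov's inequality and the Borel--Cantelli lemma as $T$ runs through the powers of $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
If $n\le8$ or $s\le k$, the assertion follows from Schmidt's theorem. If $s>n+1$, we may replace $s$ by $n+1$. So assume $n\ge9$ and $k\le s\le n+1$, and write $\theta=\theta(s)$. Let $p$ be the largest even integer below $n/2$; then $p\ge\max\{4,n/3\}$. Fix a small $\epsilon>0$, and let $T$ run through the powers of $2$.

\emph{Reduction to finitely many radii.} Let $\varphi\ge0$ be a smooth compactly supported function of integral $1$, and let $\varphi_T$ be its rescaling to width $T^{-n}$. The function defining $B$ is Lipschitz, so
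$$\chi_{(R-CT^{-n})B}*\varphi_T\le\chi_{RB}\le\chi_{(R+CT^{-n})B}*\varphi_T .$$
Choose a smooth $\zeta$ supported in $\frac12<|\xi|<2$ with $\sum_{M\in2^{\IZ}}\zeta(\xi/M)=1$ for $\xi\ne0$. Put
$$F_R(\xi)=F_{R,M,T}(\xi)=R^n\widehat{\chi_B}(R\xi)\,\widehat\varphi(T^{-n}\xi)\,\zeta(\xi/M).$$
For fixed $\Lambda$ and large $T$, the range $M<T^{-\epsilon}$ contains no dual vectors, and the range $M>T^{n+1}$ contributes $O_\Lambda(1)$. So Poisson summation gives
$$\sup_{T\le R\le2T}|\Delta(RB,\Lambda)|\le O_\Lambda(1)+\sum_{T^{-\epsilon}\le M\le T^{n+1}}\ \sup_{T/2\le R\le3T}|\Theta F_R(\Lambda^*)| .$$

Fix such an $M$ and put $\lambda=TM$. As a function of $R$, the sum $R^{-n}\Theta F_R(\Lambda^*)$ has its spectrum in $[-CM,CM]$, and is $O_\Lambda(T^{n(n+1)})$ on the whole line. It is therefore recovered from its values on $(4CM)^{-1}\IZ$ by a sampling formula with a Schwartz kernel. Up to a constant factor and an error $O_\Lambda(1)$, we may thus restrict $R$ to
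$$\mathcal R=(4CM)^{-1}\IZ\cap[T/4,4T],\qquad\#\mathcal R\ll\lambda .$$
There are $O(\log T)$ values of $M$. By the Borel--Cantelli lemma and the invariance of $\mu$ under duality, it suffices to show that
\begin{equation}\label{eq:goal}
\max_{R\in\mathcal R}|\Theta F_R(\Lambda)|\ll T^{O(\epsilon)}\big(T^\theta+T^{k/2+4/n}\big)
\end{equation}
outside a set of lattices of measure $O(T^{-\epsilon})$.

\emph{The small coefficients.} We have $\|\chi_{RB}-\chi_{RB}(\cdot+y)\|_2^2\ll T^k|y|$. Taking $y$ of length $1/(10M)$ along each axis and using Plancherel's theorem, we get
$$\|F_R\|_2^2\ll V:=T^k/M .$$
Also $\|\widehat{F_R}\|_\infty\ll1$, because $\widehat{F_R}$ is the convolution of a characteristic function with a kernel of bounded $L^1$ norm. Put
$$\tau=V^{1/2}\lambda^{1/n}T^\epsilon,\qquad S_R=\{|F_R|>\tau\},\qquad F_R''=F_R\chi_{S_R},\qquad F_R'=F_R-F_R''.$$
Then
\begin{equation}\label{eq:SR}
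\vol(S_R)\ll\lambda^{-2/n}T^{-2\epsilon},\qquad\|F_R''\|_1\ll V/\tau\le\tau .
\end{equation}
The second bound shows that $\|\widehat{F_R'}\|_\infty\ll1+\tau$. So Theorem \ref{thm:moment} gives $\|\Theta F_R'\|_{L^p(\mu)}\ll1+\tau$, and
$$\big\|\max_{R\in\mathcal R}|\Theta F_R'|\big\|_{L^p(\mu)}\ll\lambda^{1/p}(1+\tau)\ll T^{(n+2)/4}+T^{k/2+4/n+\epsilon}M^{4/n-1/2}\ll T^{k/2+4/n+2\epsilon}.$$
By Markov's inequality, \eqref{eq:goal} holds with $F'_R$ in place of $F_R$.

\emph{The large coefficients.} Let $W=\max_{R\in\mathcal R}|F_R|$ and $q=2-2/s$. In polar coordinates, Proposition \ref{prop:max} gives
$$\|W\|_q\ll T^{\frac k2+\epsilon}M^{\frac{n+1-s}{2(s-1)}},\qquad\|W\|_2\ll T^{\frac k2+\epsilon}M^{-\frac12}(TM)^{\frac k{2s}} .$$
Because $k\le s\le n+1$, the first bound is non-decreasing in $M$ and the second is non-increasing. At $M=T^{k(s-1)/(k+s)}$ both equal $T^{\theta+\epsilon}$. Hence
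\begin{equation}\label{eq:W}
\min\{\|W\|_q,\|W\|_2\}\ll T^{\theta+\epsilon}.
\end{equation}

Let $t=\lfloor(n-1)/2\rfloor$, so that $n/2\le t+1<n$. By \eqref{eq:siegel} and \eqref{eq:SR}, the lattices having $t+1$ independent points in some $S_R$, $R\in\mathcal R$, form a set of measure at most
$$\sum_{R\in\mathcal R}\vol(S_R)^{t+1}\ll T^{-\epsilon}.$$
For every other lattice, each set $\Lambda\cap S_R$ lies in a subspace of dimension $t$. Therefore
$$\max_{R\in\mathcal R}|\Theta F_R''(\Lambda)|\le\sum_u2u\,Z(\{W>u\},\Lambda),$$
where $u$ runs over the $O(\log T)$ powers of $2$ between $\tau/2$ and $\sup W\ll T^n$. By Lemma \ref{lem:Z}, Chebyshev's inequality and \eqref{eq:W}, each term has mean $O(T^{\theta+\epsilon})$. Markov's inequality now gives \eqref{eq:goal} for $F_R''$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are Theorem \ref{thm:lower}, applied to the Haar measure on all lattices or on symplectic lattices. For $n=2$ every unimodular lattice is symplectic, and the upper bound is Proposition \ref{prop:low}. For $n\ge3$ and $s\le n-1$, the upper bound is given by \cite{S60} and \cite{KY}. Finally, if $k<s\le n+1-16/k$, then
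$$k+s\le2n-\frac{16n}{nk+8}=\frac{2n^2k}{nk+8}.$$
This says that $\theta(s)\ge k/2+4/n$, so Theorem \ref{thm:upper} applies.
\end{proof}

\begin{rem}
For $n\ge3$ the results also hold for primitive points, with main term $\vol(RB)/\zeta(n)$, where $\zeta$ is now the Riemann zeta function. The upper bounds transfer by M\"obius inversion, since the exponents exceed $1$. The proof of Theorem \ref{thm:lower} is unchanged, since switching on a set $R_NK_N$ adds no lattice point at all. Scaling a lattice only rescales $R$. So for general symplectic lattices the relative discrepancy studied in \cite{AK} cannot be $O(\vol^{-\delta})$ with any $\delta>\frac12$, even for the dilates of a suitable $C^{n-1}$ star body.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AK} J. S. Athreya and I. Konstantoulas, \emph{Discrepancy of general symplectic lattices}, arXiv preprint, 2016.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, \emph{A stationary set method for estimating oscillatory integrals}, arXiv:2103.08844.

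\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Nombre de points entiers dans une famille homoth\'etique de domaines de $\IR^n$}, Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 559--575.

\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

\bibitem{DM} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem{Guo} J. Guo, \emph{Lattice points in rotated convex domains}, Rev. Mat. Iberoam. 31 (2015), 411--438.

\bibitem{HLTV} R. Hardt, P. Lambrechts, V. Turchin and I. Voli\'c, \emph{Real homotopy theory of semi-algebraic sets}, Algebr. Geom. Topol. 11 (2011), 2477--2545.

\bibitem{Hol} S. Holmin, \emph{The number of points from a random lattice that lie inside a ball}, arXiv:1311.2865.

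\bibitem{Kel} D. Kelmer, \emph{On the mean square of the remainder for the Euclidean lattice point counting problem}, arXiv:1512.06012.

\bibitem{KY} D. Kelmer and S. Yu, \emph{The second moment of the Siegel transform in the space of symplectic lattices}, arXiv:1802.09645.

\bibitem{Ran} B. Randol, \emph{On the asymptotic behavior of the Fourier transform of the indicator function of a convex set}, Trans. Amer. Math. Soc. 139 (1969), 279--285.

\bibitem{Rog} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955), 249--287.

\bibitem{Ros} H. P. Rosenthal, \emph{On the subspaces of $L^p$ $(p>2)$ spanned by sequences of independent random variables}, Israel J. Math. 8 (1970), 273--303.

\bibitem{Schl} S. Schlie, \emph{On the randomized lattice-point count problem}, arXiv:2611.16769.

\bibitem{S57} W. M. Schmidt, \emph{Mittelwerte \"uber Gitter}, Monatsh. Math. 61 (1957), 269--276.

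\bibitem{S60} W. M. Schmidt, \emph{A metrical theorem in geometry of numbers}, Trans. Amer. Math. Soc. 95 (1960), 516--529.

\bibitem{S68} W. M. Schmidt, \emph{Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height}, Duke Math. J. 35 (1968), 327--339.

\bibitem{Sieg} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945), 340--347.

\bibitem{Whi} H. Whitney, \emph{A function not constant on a connected set of critical points}, Duke Math. J. 1 (1935), 514--517.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
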